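# Linear solutions of Gleason's problem on bounded symmetric domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the bounded symmetric domains on which Gleason's division problem can be solved by a linear operator bounded in the uniform norm: they are exactly the products of Euclidean balls. On every other such domain, the least norm of a linear solution on polynomials of degree at most $N$ is $\frac12\log N+O(1)$, with an absolute error bound. In particular, there is a bounded convex domain in $\mathbb C^3$ with no bounded linear solution.

## 0. Introduction

This paper concerns the division formula
$$f(z)-f(a)=\sum_{j=1}^n(z_j-a_j)f_j(z),$$
where $f$ is bounded and holomorphic on a domain $\Omega\subset\mathbb C^n$, and $a\in\Omega$. Gleason's problem [7] asks whether the $f_j$ can be taken bounded and holomorphic too. The classical solutions depend linearly on $f$, so they also apply to vector-valued functions and to functions with parameters. We ask when such a linear solution exists, and give the answer for all bounded symmetric domains in their standard convex realization.

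Leibenzon solved the problem on the ball, and on convex domains with $C^2$ boundary, by integrating $df$ along segments; see Henkin [10]. For strongly pseudoconvex domains see Kerzman–Nagel [12] and Ahern–Schneider [1]. For convex and $\mathbb C$-convex domains with $C^{1+\varepsilon}$ boundary, see Backlund–Fällström [2] and Lemmers–Wiegerinck [13]. There are counterexamples on non-smooth, non-convex pseudoconvex domains [3].

The closest earlier work known to us is that of Grangé [9], who found a convex $C^1$ domain on which Leibenzon's operator is unbounded. That result concerns one particular operator, and does not exclude others. We are not aware of a published convex example that excludes all linear solutions.

Our results are the following. A bounded symmetric domain has a bounded linear solution if and only if all its irreducible factors have rank one (Theorem 2). When some factor has higher rank, Leibenzon's operator is optimal on polynomials of degree at most $N$, up to an additive constant. The optimal norm is $\frac12\log N+O(1)$, whatever the rank and dimension (Theorem 3). We then deduce the same classification for Lipschitz solutions, for vector-valued functions, and for division with parameters.

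The proof compares two kinds of boundary points. At a smooth point of the Lie ball there is a single supporting functional, and symmetry dictates how its powers must be divided. At a point of the distinguished boundary a whole circle of these functionals meet. A superposition of their powers then stays bounded, while its divisor does not. The averaging step is the classical one from the theory of projections, as in Rudin [15]. The superposition is an instance of Whittaker's representation of harmonic functions [16].

We settle the linear problem only. We do not decide whether each individual bounded scalar function on the Lie ball has bounded divisors. Theorem 6 shows that if it does, they cannot depend on the function in a Lipschitz manner.

## 1. Geometric preliminaries

### 1.1. Assumptions on $\Omega$

Throughout, $\Omega$ is a bounded symmetric domain in its Harish-Chandra realization. Thus it is the open unit ball, for the spectral norm $\|\cdot\|$, of a finite-dimensional positive Hermitian Jordan triple $V$. We give $V^*$ the dual norm.

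We write $A(\Omega)$ for the holomorphic functions that are continuous on $\overline\Omega$, and $\mathcal P_N$ for the polynomials of degree at most $N$. Both carry the supremum norm $\|f\|_\Omega$. Polynomials are dense in $A(\Omega)$, by dilation and Taylor expansion.

We use three standard facts; see [14] and [4].

**(F1)** $\Omega$ is a product of irreducible domains, and those of rank one are Euclidean balls. The norm of the product is the maximum of the norms of the factors.

**(F2)** For each $a\in\Omega$ there is an automorphism $g_a$ with $g_a(0)=a$, such that $g_a$ and $g_a^{-1}$ extend holomorphically past $\overline\Omega$, and
$$\|g_a'(0)^{-1}\|=(1-\|a\|^2)^{-1}.$$
The last identity is due to Kaup [11].

**(F3)** Suppose $V$ is irreducible of rank at least two, and $c_1,c_2$ are orthogonal minimal tripotents. Then the Peirce space $V_2(c_1+c_2)$ is linearly isometric to $\mathbb C^d$, for some $d\ge3$, with the Lie norm (2) below. The Peirce projection onto it has norm one [6].

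Suppose $f$ is holomorphic with $\|f\|_\Omega\le1$. Cauchy's estimate gives $\|d(f\circ g_z)(0)\|\le1$, so (F2) implies
$$\|df(z)\|\le\frac1{1-\|z\|^2},\qquad z\in\Omega.\tag{1}$$

### 1.2. The Lie ball

For $z,w\in\mathbb C^d$ let $z\cdot w=\sum z_jw_j$, and let $|z|$ be the Euclidean norm. The Lie norm is given by
$$\|z\|^2=|z|^2+\sqrt{|z|^4-|z\cdot z|^2},\tag{2}$$
and its open unit ball is denoted by $\mathbb L_d$. The norm is invariant under unimodular scalars and real orthogonal matrices, and it agrees with the Euclidean norm on $\mathbb R^d$.

By a **null functional** we mean a functional $\ell(z)=(u+iv)\cdot z$, where $u,v\in\mathbb R^d$ are orthonormal. Every null functional satisfies
$$|\ell(z)|\le\|z\|.\tag{3}$$
To see this, multiply $z$ by a unimodular scalar so that $z\cdot z$ is real. Then $z=x+iy$ with $x,y$ real and orthogonal, and (2) gives $\|z\|=|x|+|y|$. Bessel's inequality gives $|\ell(x)|\le|x|$ and $|\ell(y)|\le|y|$.

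### 1.3. A retraction

**Lemma 1.** *Suppose $\Omega$ is not a product of Euclidean balls, and give $\mathbb C^3$ the Lie norm. Then there are linear contractions $J:\mathbb C^3\to V$ and $\Pi:V\to\mathbb C^3$ with $\Pi J=I$.*

*Proof.* By (F1), $V$ has an irreducible factor of rank at least two, and the projection onto this factor is contractive. By (F3) we are reduced to $V=\mathbb C^d$ with the Lie norm, $d\ge3$. Let $J$ be the inclusion of the first three coordinates, which is isometric by (2). Let $\Pi$ be the coordinate projection. Then $J\Pi$ is the average of the identity and a real orthogonal matrix, so $\Pi$ is contractive. ∎

## 2. The division operators

### 2.1. Definitions

We regard $(f_1,\dots,f_n)$ as a function with values in $V^*$. A **linear solution at $a$** is a linear map $T$, taking scalar holomorphic functions to $V^*$-valued holomorphic functions, such that
$$\langle Tf(z),z-a\rangle=f(z)-f(a).$$
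Unless a point is specified, we take $a=0$. The basic example is Leibenzon's operator
$$Lf(z)=\int_0^1df(tz)\,dt.$$

For $N\ge1$ and $0<r\le1$, let $\gamma_N(\Omega,r)$ be the infimum of the norms of all linear solutions
$$T:(\mathcal P_N,\|\cdot\|_\Omega)\longrightarrow H^\infty(r\Omega;V^*).$$
We do not require $Tf$ to be a polynomial.

### 2.2. Main theorems

The first theorem is the classification.

**Theorem 2.** *Let $a\in\Omega$. The following are equivalent.*

(a) *$\Omega$ is a product of Euclidean balls.*

(b) *There is a bounded linear solution $H^\infty(\Omega)\to H^\infty(\Omega;V^*)$ at $a$ which maps $A(\Omega)$ into $A(\Omega;V^*)$.*

(c) *There is a bounded linear solution $A(\Omega)\to H^\infty(\Omega;V^*)$ at $a$.*

The second measures the failure in all remaining cases.

**Theorem 3.** *Suppose $\Omega$ is not a product of Euclidean balls.*

(a) *For every $N\ge1$,*
$$\tfrac12\log N-\tfrac12\le\gamma_N(\Omega,1)\le\tfrac12\log N+4.$$

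(b) *For $0<r<1$,*
$$\frac1{2r}\log\frac1{1-r}\le\sup_N\gamma_N(\Omega,r)\le\frac1{2r}\log\frac{1+r}{1-r}.$$

*Leibenzon's operator satisfies both upper bounds.*

The lower bounds rest on two propositions about $\mathbb L_3$, which we state next.

### 2.3. Equivariant solutions

Let $K=\{e^{i\theta}R:\theta\in\mathbb R,\ R\in SO(3)\}$. This is a compact group of linear isometries of the Lie norm. A linear solution $T$ on $\mathcal P_N$ is **equivariant** if
$$T(f\circ k)(z)=Tf(kz)\circ k,\qquad k\in K.\tag{4}$$
On the right, the functional $Tf(kz)$ is composed with the linear map $k$.

**Proposition 4.** *Let $T:\mathcal P_N\to H^\infty(r\mathbb L_3;(\mathbb C^3)^*)$ be an equivariant linear solution. Then for every null functional $\ell$ and $1\le m\le N$,*
$$T(\ell^m)(z)=\ell(z)^{m-1}\,\ell.$$

We apply this to the null functionals
$$\ell_\varphi(z)=z_3+i(z_1\cos\varphi+z_2\sin\varphi),$$
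all of which equal $1$ at the boundary point $e_3=(0,0,1)$. Put
$$p_N(w)=\sum_{m=1}^N\Big(1-\frac m{N+1}\Big)\frac{w^m}m,\qquad 
f_N(z)=\frac1{2\pi}\int_0^{2\pi}e^{-i\varphi}\,p_N(\ell_\varphi(z))\,d\varphi.$$

**Proposition 5.** *For every $N$ we have $|f_N|\le1$ on $\mathbb L_3$.*

We prove the theorems now, and the propositions in Section 3.

*Proof of Theorem 3.* We begin with the upper bounds. Let $\|f\|_\Omega\le1$. If $\|z\|\le r<1$, then (1) gives
$$\|Lf(z)\|\le\int_0^1\frac{dt}{1-t^2r^2}=\frac1{2r}\log\frac{1+r}{1-r}.$$

Suppose also that $f\in\mathcal P_N$. The maximum principle, applied to $\lambda^{-N}f(\lambda z)$ on $|\lambda|\ge1$, shows that $|f|\le R^N$ on $R\Omega$ for $R\ge1$. Taking $R=1+1/N$ in Cauchy's estimate, we get $\|df\|\le eN$ on $\Omega$. Hence for $z\in\Omega$,
$$\|Lf(z)\|\le\int_0^{1-1/N}\frac{dt}{1-t^2}+e=\tfrac12\log(2N-1)+e\le\tfrac12\log N+4.$$

Both lower bounds will follow from the inequality
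$$\gamma_N(\Omega,r)\ge\frac{p_N(r)}{2r},\qquad0<r\le1.\tag{5}$$
Indeed, $p_N(1)=\sum_{m=1}^N1/m-N/(N+1)\ge\log N-1$, and $p_N(r)\to-\log(1-r)$ when $r<1$.

To prove (5), we first reduce to $\mathbb L_3$. Let $T$ be a linear solution for $\Omega$, and take $J,\Pi$ from Lemma 1. For a polynomial $f$ on $\mathbb C^3$ of degree at most $N$, and $z\in r\mathbb L_3$, set
$$T'f(z)=T(f\circ\Pi)(Jz)\circ J.$$
Then $\langle T'f(z),z\rangle=f(\Pi Jz)-f(0)=f(z)-f(0)$, and $\|T'\|\le\|T\|$. So we may assume $\Omega=\mathbb L_3$.

Next we make $T$ equivariant. For $k\in K$ let
$$T_kf(z)=T(f\circ k^{-1})(kz)\circ k.$$
This is a linear solution with the same norm as $T$. Since $\mathcal P_N$ is finite-dimensional, $T_kf(z)$ is jointly continuous in $(k,z)$. Therefore the average against normalized Haar measure,
$$\widetilde Tf(z)=\int_KT_kf(z)\,dk,$$
is a linear solution with $\|\widetilde T\|\le\|T\|$. For $h\in K$ we have $T_{kh}(f\circ h)(z)=T_kf(hz)\circ h$. Integrating in $k$ shows that $\widetilde T$ satisfies (4).

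The integral defining $f_N$ takes values in $\mathcal P_N$, so it commutes with $\widetilde T$. For $0<s<r$ we have $\ell_\varphi(se_3)=s$, and Proposition 4 yields
$$\widetilde Tf_N(se_3)=\frac{p_N(s)}s\cdot\frac1{2\pi}\int_0^{2\pi}e^{-i\varphi}\ell_\varphi\,d\varphi.$$
The last average is the functional $z\mapsto(iz_1+z_2)/2$. Its value at the unit vector $(0,1,0)$ is $\frac12$. By Proposition 5,
$$\|T\|\ge\|\widetilde T\|\ge\frac{p_N(s)}{2s}.$$
Letting $s\to r$ gives (5). ∎

*Proof of Theorem 2.* We first show that the base point is immaterial. Write $g=g_a$. By (F2) and the convexity of $\Omega$,
$$g(z)-a=M(z)z,\qquad g^{-1}(z)=\widetilde M(z)(z-a),$$
where
$$M(z)=\int_0^1g'(tz)\,dt,\qquad \widetilde M(z)=\int_0^1(g^{-1})'(a+t(z-a))\,dt.$$
The entries of $M$ and $\widetilde M$ belong to $A(\Omega)$. If $T$ is a linear solution at $a$, then
$$T'f(z)=T(f\circ g^{-1})(g(z))\circ M(z)$$
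is one at $0$. If $S$ is a linear solution at $0$, then
$$S'f(z)=S(f\circ g)(g^{-1}(z))\circ\widetilde M(z)$$
is one at $a$. Both constructions preserve the properties in (b) and (c), so we may take $a=0$.

Clearly (b) implies (c). If (c) holds, then $\gamma_N(\Omega,1)$ is bounded in $N$, and (a) follows from Theorem 3.

That (a) implies (b) is classical, and we include the argument. Let $|f|\le1$ on a Euclidean ball, and let $z\ne0$. If $v$ is a unit vector Hermitian-orthogonal to $z$, Cauchy's estimate gives
$$|\langle df(tz),v\rangle|\le(1-t^2)^{-1/2},$$
so $|\langle Lf(z),v\rangle|\le\pi/2$. In the remaining direction, the Schwarz lemma gives
$$|\langle Lf(z),z/|z|\rangle|=|f(z)-f(0)|/|z|\le2.$$
Thus $\|L\|\le(4+\pi^2/4)^{1/2}<3$.

On a product of $k$ balls, write $z=(z^1,\dots,z^k)$ and
$$f(z)-f(0)=\sum_{j=1}^k\big[f(z^1,\dots,z^j,0,\dots,0)-f(z^1,\dots,z^{j-1},0,\dots,0)\big].\tag{6}$$
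Apply $L$ in the variable $z^j$ to the $j$-th term. This gives a linear solution of norm at most $3k$. It maps polynomials to polynomials, and hence maps $A(\Omega)$ into $A(\Omega;V^*)$. ∎

## 3. Analysis on the Lie ball

### 3.1. Powers of a null functional

*Proof of Proposition 4.* Let $F=T(\ell^m)$. Taking $k=e^{i\theta}I$ in (4), we get
$$F(e^{i\theta}z)=e^{i(m-1)\theta}F(z).$$
Since $F$ is holomorphic on $r\mathbb L_3$, it is a homogeneous polynomial of degree $m-1$.

Write $\ell(z)=(u+iv)\cdot z$, and complete $u,v$ to an orthonormal basis $u,v,w$ of $\mathbb R^3$. Put $\ell'(z)=(u-iv)\cdot z$ and $\ell''(z)=w\cdot z$. Then $\ell,\ell',\ell''$ form a basis of the dual space, so
$$F(z)=A(z)\ell+B(z)\ell'+C(z)\ell'',$$
where $A,B,C$ are scalar homogeneous polynomials of degree $m-1$.

Parametrize the rotations about $w$ as $R_t$, in such a way that
$$\ell\circ R_t=e^{it}\ell,\qquad\ell'\circ R_t=e^{-it}\ell',\qquad\ell''\circ R_t=\ell''.$$
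Taking $k=R_t$ in (4) and comparing coefficients, we obtain
$$B\circ R_t=e^{i(m+1)t}B,\qquad C\circ R_t=e^{imt}C.$$
On the other hand, $R_t$ multiplies a monomial $\ell^j(\ell')^{j'}(\ell'')^{j''}$ of degree $m-1$ by $e^{i(j-j')t}$, and $j-j'\le m-1$. Hence $B=C=0$. The identity $\langle F(z),z\rangle=\ell(z)^m$ now gives $A=\ell^{m-1}$. ∎

### 3.2. A bounded superposition

Each function $p_N\circ\ell_\varphi$ has supremum about $\log N$. The cancellation in $\varphi$ comes from an exact factorization.

*Proof of Proposition 5.* By (3), the function
$$f(z)=-\frac1{2\pi}\int_0^{2\pi}e^{-i\varphi}\log(1-\ell_\varphi(z))\,d\varphi$$
is holomorphic on $\mathbb L_3$. We claim that $|f|<1$.

Fix $z\in\mathbb L_3$ and write $\tau=e^{i\varphi}$. Then $1-\ell_\varphi(z)=W(\tau)$, where
$$W(\tau)=1-z_3-\tfrac i2(z_1-iz_2)\,\tau-\tfrac i2(z_1+iz_2)\,\tau^{-1}.$$
By (3), $\operatorname{Re}W>0$ on the unit circle, so $W$ has winding number zero there. The polynomial $\tau W(\tau)$ has degree at most two. By the argument principle it has exactly one zero $\beta$ in the open unit disc, and it has none on the circle. Consequently
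$$W(\tau)=c\,(1-\alpha\tau)(1-\beta\tau^{-1}),\qquad c\ne0,\quad|\alpha|<1,\quad|\beta|<1,$$
with $\alpha=0$ when the polynomial has degree one.

Two continuous logarithms of $W$ on the circle differ by a constant, so
$$-\log W(\tau)=\text{const}+\sum_{j\ge1}\frac{\alpha^j\tau^j}j+\sum_{j\ge1}\frac{\beta^j\tau^{-j}}j.$$
By definition $f(z)$ is the coefficient of $\tau$ in this series. Thus $f(z)=\alpha$, which proves the claim.

For $m\ge1$, the homogeneous part of $f$ of degree $m$ is
$$\frac1{2\pi m}\int_0^{2\pi}e^{-i\varphi}\ell_\varphi(z)^m\,d\varphi,$$
and $f(0)=0$. So $f_N(z)$ is the average of $f(e^{i\theta}z)$ against the Fejér kernel of order $N$. That kernel is nonnegative and has mean one, and therefore $|f_N|\le1$. ∎

## 4. Applications

The classification extends to three versions of the problem in which linearity is not assumed. We state them at the origin.

**Theorem 6.** *Each of the following holds if and only if $\Omega$ is a product of Euclidean balls.*

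(a) *There is a Lipschitz map $S:A(\Omega)\to H^\infty(\Omega;V^*)$ with $\langle Sf(z),z\rangle=f(z)-f(0)$.*

(b) *For every complex Banach space $X$, each bounded holomorphic $\Phi:\Omega\to X$ can be written as $\Phi(z)=\Phi(0)+\sum z_j\Phi_j(z)$, with $\Phi_j:\Omega\to X$ bounded and holomorphic.*

(c) *There is a constant $C$ with the following property. For every bounded convex domain $U$, of any finite dimension, and every $\Phi\in H^\infty(\Omega\times U)$, there is $F\in H^\infty(\Omega\times U;V^*)$ such that*
$$\langle F(z,y),z\rangle=\Phi(z,y)-\Phi(0,y),\qquad\|F\|_\infty\le C\|\Phi\|_\infty.$$

*Proof.* On a product of balls, the operator constructed from (6) gives (a). It is built from restriction, differentiation and integration. So it preserves holomorphic dependence on parameters, which gives (c). It also applies to $X$-valued functions and commutes with bounded functionals on $X$, which gives (b). We turn to the converses.

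Suppose (a) holds. Let $A_0=\{f\in A(\Omega):f(0)=0\}$. Let $Y$ be the closed subspace of $H^\infty(\Omega;V^*)$ consisting of those $F$ for which $QF(z):=\langle F(z),z\rangle$ belongs to $A_0$. Then $Q:Y\to A_0$ is a bounded linear surjection with a Lipschitz right inverse. Godefroy and Kalton [8] proved that a bounded linear surjection onto a separable Banach space which has a Lipschitz right inverse also has a bounded real-linear right inverse $R$. The map $f\mapsto\frac12(Rf-iR(if))$ is then a complex-linear right inverse. Composing it with $f\mapsto f-f(0)$ gives condition (c) of Theorem 2.

Suppose (b) holds. Take $X=A(\Omega)^*$, and let $\Phi(z)$ be evaluation at $z$. This map is bounded and weak-$*$ holomorphic, hence holomorphic (see [5]). The formula $(Tf)_j(z)=\langle\Phi_j(z),f\rangle$ defines a bounded linear solution on $A(\Omega)$, and Theorem 2 applies again.

Finally, suppose (c) holds. Let $U$ be the open unit ball of $\mathcal P_N$, and let $\Phi(z,y)=y(z)$, so that $\|\Phi\|_\infty\le1$. With $F$ as in (c), define
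$$Ty(z)=\frac d{d\lambda}\Big|_{\lambda=0}F(z,\lambda y).$$
This is a linear solution on $\mathcal P_N$, and Cauchy's estimate gives $\|T\|\le C$. Hence $\gamma_N(\Omega,1)\le C$ for all $N$, and Theorem 3 finishes the proof. ∎

There is also a consequence for smooth domains. Let $D$ be any domain with $r\mathbb L_3\subset D\subset\mathbb L_3$, where $0<r<1$. Polynomials satisfy $\|f\|_D\le\|f\|_{\mathbb L_3}$. So by Theorem 3(b), every linear solution on $D$ has norm at least
$$\frac1{2r}\log\frac1{1-r},$$
when covectors are measured in the dual Lie norm. For each $r$ one can choose such a $D$ that is smooth and strongly convex, and Leibenzon's theorem then provides a bounded linear solution on it. Thus, already in $\mathbb C^3$, the least norm of a linear solution on a smooth strongly convex domain cannot be bounded in terms of the diameter and the distance from the base point to the boundary.
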